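\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\QL}{\mathrm{QL}}
\newcommand{\APs}{\mathrm{AP}_{\mathrm{strip}}}
\newcommand{\Roe}{\mathrm{C}^*}
\newcommand{\cstu}{\mathrm{C}^*_u}
\newcommand{\cstql}{\mathrm{C}^*_{ql}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rk}{rk}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremi}{Theorem}
\renewcommand{\thetheoremi}{\Alph{theoremi}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

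\begin{document}

\title[The $K$-theory of quasi-local algebras]{The structure and $K$-theory of quasi-local algebras of random expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quasi-local algebra of an expander is larger than its Roe algebra, and Braga has found a continuum of regularity algebras between the two. For random regular graphs of large girth, we determine all of these larger algebras. Each one is the sum of the Roe algebra and an explicit hereditary subalgebra of block diagonal operators, defined by a rate of uniform integrability. This lets us compute their $K$-theory completely. In the uniform setting, $K_0$ records the exact rate of decay, and every inclusion in the scale is injective with an explicit nonzero cokernel. With infinite dimensional coefficients, all the algebras have the same $K$-theory, and the only classes of nongeometric origin are those of Kazhdan projections. For arbitrary expanders, we show that the algebras in the uniform scale are pairwise nonisomorphic.
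\end{abstract}
\maketitle

\section{Introduction}

Indices of elliptic operators on open manifolds take values in the $K$-theory of algebras built from the large scale geometry of the manifold \cite{Roe88}. There are two standard choices for such an algebra. Let $X$ be a uniformly locally finite metric space, let $H$ be a nonzero separable Hilbert space, and consider operators on $\ell_2(X;H)$ whose matrix entries $a_{xy}$ are compact. The \emph{Roe algebra} $\Roe(X;H)$ is the norm closure of those which are supported within bounded distance of the diagonal. The \emph{quasi-local algebra} $\cstql(X;H)$ consists of those for which
\[
\eps_a(r)=\sup\{\|\chi_Aa\chi_B\|\mid A,B\subseteq X,\ d(A,B)\geq r\}
\]
tends to zero as $r\to\infty$. The \emph{uniform} case is $H=\C$. In that case we drop $H$ from the notation and write $\cstu(X)$ for the Roe algebra.

We now know exactly when the two algebras differ. They agree under property A \cite{SZ}, they differ for expanders \cite{Oza}, and Fu, Li and Zhang proved that they differ whenever property A fails \cite{FLZ}. Li, Zhang and Zhu showed that the difference can be seen in $K$-theory: $K_0(\cstu(X))\to K_0(\cstql(X))$ is not surjective for expanders of logarithmic girth \cite[Theorem D]{LZZ}.

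Braga \cite{Bra} asked what lies between the two algebras, and introduced a scale of intermediate ones. Let $\Lambda=[0,\infty)\cup\{\exp\}$, with $\exp$ as its largest element. We say that a bounded function $f\colon[0,\infty)\to[0,\infty)$ has
\begin{itemize}
\item \emph{type $0$} if $f(r)\to0$,
\item \emph{type $\alpha\in(0,\infty)$} if $f(r)=O(r^{-\alpha})$, and
\item \emph{type $\exp$} if $f(r)=O(e^{-cr})$ for some $c>0$.
\end{itemize}
For $\alpha\in\Lambda$, let $\QL_\alpha(X;H)$ be the closure of the set of $a\in\cstql(X;H)$ such that $\eps_a$ has type $\alpha$. Thus $\QL_0=\cstql$. For coarse disjoint unions of finite connected graphs, $\QL_{\exp}(X)$ is the algebra $\APs(X)$ generated by the operators which are analytic on a strip for all diagonal flows given by coarse maps \cite[Theorem E]{Bra}. For expanders, the algebras $\QL_\alpha(X)$ are pairwise distinct \cite[Theorem D]{Bra}.

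These results tell the algebras apart by exhibiting particular operators. They do not say what the algebras are, or what their $K$-theory is. We answer both questions for random regular graphs of large girth.

\subsection{A description of the gap}
Throughout, $X=\bigsqcup_nX_n$ is a coarse disjoint union of finite connected graphs of uniformly bounded degree, and $N_n=|X_n|\to\infty$. We call $X$ an \emph{expander} if $(X_n)_n$ is a sequence of expander graphs. We use two further conditions.
\begin{itemize}
\item $X$ is \emph{regular of large girth} if all $X_n$ are $d$-regular for a fixed even $d\geq4$, and their girths $g_n$ tend to infinity.
\item $X$ is \emph{thin} if for each $\theta>0$ there is $\delta>0$ such that, for all large $n$, every $S\subseteq X_n$ with $|S|\leq\delta N_n$ spans at most $(1+\theta)|S|$ edges.
\end{itemize}
Random regular graphs conditioned to have large girth are almost surely thin expanders, provided their sizes grow fast enough (Proposition \ref{prop:random}).

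Let $\cK$ denote the compact operators on $\ell_2(X;H)$. Let $\cM$ be the algebra of bounded block diagonal operators $a=(a_n)_n$ with each $a_n$ a compact operator on $\ell_2(X_n;H)$. For $a\in\cM$ and $s\geq0$, put
\[
\kappa_a(s)=\sup\big\{\max(\|\chi_Aa\|,\|a\chi_A\|)\mid n\in\N,\ A\subseteq X_n,\ |A|\leq e^{-s}N_n\big\}.
\]
Let $\cI_\alpha$ be the closure of the set of $a\in\cM$ such that $\kappa_a$ has type $\alpha$. We call the elements of $\cI_0$ \emph{uniformly integrable}. The algebras $\cI_\alpha$ depend only on the numbers $N_n$, and not on the edges of the graphs. Recall that $a$ is a \emph{ghost} if $\|a_{xy}\|\to0$ as $(x,y)\to\infty$.

\begin{theoremi}\label{thmA}
Let $X$ be a thin expander which is regular of large girth. For every $H$ and every $\alpha\in\Lambda$,
\[
\QL_\alpha(X;H)=\Roe(X;H)+\cI_\alpha,
\]
and the ghosts in $\QL_\alpha(X;H)$ are exactly the elements of $\cI_\alpha+\cK$.
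\end{theoremi}

So the operators which have to be added to the Roe algebra carry no geometric information, and regularity becomes integrability. For example, $\APs(X)$ is obtained from $\cstu(X)$ by adding the limits of block diagonal operators which, together with their adjoints, are bounded from $L_2$ to $L_p$ for some $p>2$ (Remark \ref{rem:hyper}).

\subsection{$K$-theory}
Consider the following groups of integer sequences $k=(k_n)_n$:
\begin{align*}
O&=\{k\mid k_n=O(N_n)\},\\
R_0&=\{k\mid k_n=o(N_n)\},\\
R_\alpha&=\{k\mid k_n=O(N_n/(\log N_n)^{2\alpha})\}\quad\text{for }0<\alpha<\infty,\\
R_{\exp}&=\{k\mid k_n=O(N_n^{1-c})\text{ for some }c>0\}.
\end{align*}
Let $Z=\prod_nH_1(X_n;\Z)$ be the group of integral $1$-cycles of the graphs, and let $Z_b\subseteq Z$ consist of the cycles with uniformly bounded coefficients. A bar over any of these groups denotes the quotient by the finitely supported elements.

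\begin{theoremi}\label{thmB}
Let $X$ be a thin expander which is regular of large girth, let $\alpha\in\Lambda$, and let $Q=\QL_\alpha(X;H)$. The $K$-theory of $Q/\cK$ is as follows.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c}
 & K_0(Q/\cK) & K_1(Q/\cK)\\ \hline
H=\C & \overline{O}\oplus\overline{R_\alpha} & \overline{Z_b}\\
H=\ell_2 & \overline{\Z^\N}\oplus\overline{\Z^\N} & \overline{Z}
\end{array}
\]
We have $K_1(Q)\cong K_1(Q/\cK)$, and there is an exact sequence
\[
0\to\Z\to K_0(Q)\to K_0(Q/\cK)\to0.
\]
Moreover, for $\alpha<\beta$ in $\Lambda$:
\begin{enumerate}
\item The inclusion $\QL_\beta(X)\subseteq\QL_\alpha(X)$ is an isomorphism on $K_1$. On $K_0$, it is injective with cokernel $R_\alpha/R_\beta\neq0$.
\item The inclusion $\QL_\beta(X;\ell_2)\subseteq\QL_\alpha(X;\ell_2)$ is an isomorphism on $K$-theory, and $K_*(\Roe(X;\ell_2))\to K_*(\QL_\alpha(X;\ell_2))$ is surjective.
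\end{enumerate}
\end{theoremi}

The first summand of $K_0$ comes from diagonal projections, and $K_1$ comes from cycles in the graphs. These are the geometric classes. For $H=\ell_2$, the second summand is generated by Kazhdan projections, which give the known counterexamples to the coarse Baum--Connes conjecture \cite{HLS,WY}. Theorem \ref{thmB} shows that the quasi-local algebra has no other classes. We know of no earlier complete computation of the $K$-theory of the quasi-local algebra of an expander.

\subsection{Other expanders}
The link between regularity and integrability does not depend on randomness.

\begin{theoremi}\label{thmC}
Let $X$ be an expander and let $\alpha\in\Lambda$. Then
\[
\QL_\alpha(X;H)\cap\cI_0=\cI_\alpha.
\]
If $X$ is also regular of large girth and $\inf_ng_n/\log N_n>0$, then the map $K_0(\QL_\beta(X))\to K_0(\QL_\alpha(X))$ is not surjective for any $\beta>\alpha$.
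\end{theoremi}

The second statement applies to the Ramanujan graphs of \cite{LPS}, and it extends \cite[Theorem D]{LZZ} to the whole scale. The same estimate shows that the rate of decay is an invariant of the abstract $\mathrm C^*$-algebra.

\begin{theoremi}\label{thmD}
Let $X$ and $Y$ be expanders and let $\alpha,\beta\in\Lambda$ be distinct. Then $\QL_\alpha(X)$ is isomorphic neither to $\QL_\beta(Y)$ nor to $\cstu(Y)$.
\end{theoremi}

\subsection{Methods and scope}
The main step is Lemma \ref{lem:agmon}, a decay estimate for spectral projections in the spirit of Combes and Thomas \cite{CT}. It shows that the uniformly integrable part of $\QL_\alpha$ is hereditary in $\cM$, so that its $K$-theory is determined by ranks.

Several ingredients come from earlier work. Uniformly integrable projections are the source of the examples in \cite{Oza,LZZ,Bra}. Their ranks are used as an obstruction in \cite{LZZ,Bra}. For graphs of large girth, the Roe algebra and the quasi-local algebra agree modulo ghosts by \cite[Theorem E]{LZZ}. For ghosts in $\cstu(X)$, the relation between uniform integrability and property A for subspaces of density zero is due to Guo, Qian and Wang \cite[Section 5]{GQW}.

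Theorems \ref{thmA} and \ref{thmB} are proved only for thin expanders. Also, we do not compute the $K$-theory of the Roe algebra itself. In particular, we do not determine the kernel of the surjection in Theorem \ref{thmB}(2).

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs and blocks}
For a subset $A$ of a metric space, let $A^r=\{x\mid d(x,A)\leq r\}$. Neighborhoods of subsets of $X_n$ are taken inside $X_n$. By bounded degree, there is $L>0$ such that
\begin{equation}\label{eq:growth}
|A^r|\leq e^{Lr}|A|\quad\text{for all }A\subseteq X_n\text{ and }r\geq0.
\end{equation}
If $X$ is an expander, there is $c_0>0$ such that
\begin{equation}\label{eq:expander}
\min(|A|,|B|)\leq e^{-c_0d(A,B)}N_n\quad\text{for all nonempty }A,B\subseteq X_n.
\end{equation}
This follows by growing neighborhoods of $A$ and $B$ until they meet; see also \cite[Section 2.3]{Bra}.

Let $a\in\cstql(X;H)$ and let $a'=\sum_n\chi_{X_n}a\chi_{X_n}$. Then $\eps_{a'}\leq\eps_a$, and $a-a'$ is compact. To see the latter, put $T_k=\bigcup_{n\geq k}X_n$. The operator $\chi_{T_k}(a-a')\chi_{T_k}$ is the average of $4\chi_Sa\chi_{T_k\setminus S}$ over a uniformly random union $S$ of blocks in $T_k$. Its norm therefore tends to zero. Also, $\chi_Fa$ and $a\chi_F$ are compact for finite $F$. It follows that
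\[
\QL_\alpha(X;H)=(\QL_\alpha(X;H)\cap\cM)+\cK.
\]
It also follows that each self-adjoint element of $\QL_\alpha(X;H)\cap\cM$ is a limit of self-adjoint elements $b\in\cM$ with $\eps_b$ of type $\alpha$. We write $\cK_0=\cK\cap\cM$.

\subsection{Ghosts}
For $a\in\cstql(X;H)$, put
\[
\ell(a)=\sup_r\limsup_{x\to\infty}\|a\chi_{B(x,r)}\|=\sup_r\limsup_{x\to\infty}\|\chi_{B(x,r)}a\chi_{B(x,r)}\|.
\]
The two expressions agree by quasi-locality. The inequalities
\[
\|ab\chi_{B(x,r)}\|\leq\|a\chi_{B(x,r+s)}\|\,\|b\chi_{B(x,r)}\|+\|a\|\eps_b(s)
\]
and $\|a\chi_B\|^2\leq\|a^*a\chi_B\|$ show that $\ell$ is a $\mathrm C^*$-seminorm. Its kernel is the set of quasi-local ghosts. Hence the ghosts form a closed ideal, and $\ell$ is the quotient norm. We write $\cG_\alpha$ for the ghosts in $\QL_\alpha(X;H)$ and $G$ for the ghosts in $\Roe(X;H)$.

\subsection{Property A}
A uniformly locally finite space $Y$ has \emph{property A} if for all $R,\eps>0$ there are $S>0$ and probability measures $\mu_y$ on $B(y,S)$ such that $\|\mu_y-\mu_{y'}\|_1\leq\eps$ whenever $d(y,y')\leq R$.

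\begin{theorem}[{\cite[Theorem 3.3]{SZ}}]\label{thm:SZ}
If $Y$ has property A, then every operator $a$ on $\ell_2(Y;H)$ with $\eps_a(r)\to0$ is a norm limit of operators of finite propagation.
\end{theorem}

In particular, quasi-local ghosts on such a space are compact (compare \cite[Proposition 11.43]{RoeBook}). Indeed, the Schur multipliers with kernels $\langle\mu_y^{1/2},\mu_{y'}^{1/2}\rangle$ are contractions. They converge to the identity, pointwise in norm, on the closure of the finite propagation operators. Each of them sends a ghost with compact entries to a compact operator. Applying this to $\chi_Yaa^*\chi_Y$ gives the following.

\begin{lemma}\label{lem:ghostA}
If $Y\subseteq X$ has property A and $a\in\cG_0$, then $\|\chi_{Y\cap X_n}a\|\to0$.\qed
\end{lemma}

\section{Regularity and uniform integrability}\label{sec:reg}

In this section we prove the first statement of Theorem \ref{thmC} and compute the $K$-theory of $\cI_\alpha$.

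\subsection{Decay of spectral projections}
Put $\lambda_\alpha=2^{-\alpha-2}$ for $0<\alpha<\infty$, and $\lambda_{\exp}=1/4$.

\begin{lemma}\label{lem:agmon}
Let $\alpha\in\Lambda\setminus\{0\}$, let $\varphi$ have type $\alpha$, and let $t>0$. There is a function $f$ of type $\alpha$ with the following property. Let $W$ be a metric space, let $b$ be a self-adjoint operator on $\ell_2(W;H)$ with $\eps_b\leq\varphi$, and let $p=\chi_{[t,\infty)}(b)$. For all $A\subseteq W$ and $\rho\geq0$,
\[
\|\chi_{A^\rho}b\|\leq\lambda_\alpha t\quad\text{implies}\quad\|\chi_Ap\|\leq f(\rho).
\]
\end{lemma}

\begin{proof}
For real $s\leq\rho$, put $A_s=A^{\rho-s}$ and $v(s)=\|\chi_{A_s}p\|\leq1$. We have to bound $v(\rho)$. Since $p=bpg(b)$ for a Borel function $g$ bounded by $1/t$, we have
\[
tv(s)\leq\|\chi_{A_s}bp\|.
\]
For $0\leq s\leq\rho$ and $r\geq0$, we also have $\|\chi_{A_s}b\|\leq\lambda_\alpha t$ and $d(A_s,W\setminus A_{s-r})\geq r$.

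Suppose first that $\varphi(r)\leq Cr^{-\alpha}$. Insert $\chi_{A_{s/2}}+\chi_{W\setminus A_{s/2}}$ between $b$ and $p$. This gives
\[
v(s)\leq\lambda_\alpha v(s/2)+Ct^{-1}(s/2)^{-\alpha}\qquad(0<s\leq\rho).
\]
So the finite number $M=\sup_{0\leq s\leq\rho}s^\alpha v(s)$ satisfies $M\leq M/4+2^\alpha C/t$. We may take $f(\rho)=\min(1,2^{\alpha+1}Ct^{-1}\rho^{-\alpha})$.

Suppose now that $\varphi(r)\leq Ce^{-cr}$. Choose $m\geq1$ in $\N$, and then $\theta\in(0,c/2]$, so that
\[
2Ct^{-1}\sum_{j\geq m}e^{-cj/2}\leq\tfrac14\quad\text{and}\quad e^{\theta m}\leq2.
\]
Split $W$ into $A_{s-m}$ and the shells $A_{s-j-1}\setminus A_{s-j}$ for $j\geq m$. This gives
\[
v(s)\leq\tfrac14v(s-m)+Ct^{-1}\sum_{j\geq m}e^{-cj}v(s-j-1)\qquad(0\leq s\leq\rho).
\]
Let $M=\sup_{s\leq\rho}e^{\theta s}v(s)$, which is finite. Then $e^{\theta s}v(s)\leq M/2+M/4$ for $0\leq s\leq\rho$, while $e^{\theta s}v(s)\leq1$ for $s\leq0$. Hence $M\leq1$, and we may take $f(\rho)=e^{-\theta\rho}$.
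\end{proof}

For $a,b\in\cM$ and $c\in\cM$, we have
\[
\kappa_{a^*}=\kappa_a,\qquad\kappa_{a+b}\leq\kappa_a+\kappa_b,\qquad\kappa_{acb}\leq\|c\|(\|b\|\kappa_a+\|a\|\kappa_b).
\]
So each $\cI_\alpha$ is a hereditary $\mathrm C^*$-subalgebra of $\cM$. It contains $\cK_0$. Since $\kappa_a\leq\|a\|$, an element $a\in\cM$ lies in $\cI_0$ exactly when $\kappa_a(s)\to0$. Taking $A$ to be a point shows that all such elements are ghosts.

\begin{theorem}\label{thm:dictionary}
If $X$ is an expander, then $\QL_\alpha(X;H)\cap\cI_0=\cI_\alpha$ for all $\alpha\in\Lambda$.
\end{theorem}

\begin{proof}
By \eqref{eq:expander}, $\eps_a(r)\leq\kappa_a(c_0r)$ for $a\in\cM$. This gives the inclusion ``$\supseteq$'' and settles the case $\alpha=0$.

Let $\alpha\neq0$ and let $a\in\QL_\alpha(X;H)\cap\cI_0$ be positive. Fix $t>0$ and put $\eta=\lambda_\alpha t/2$. Choose a self-adjoint $b\in\cM$ such that $\|a-b\|\leq\eta$ and $\eps_b$ has type $\alpha$. Choose $s_0$ with $\kappa_a(s_0)\leq\eta$. The projection $p=\chi_{[t,\infty)}(b)$ has blocks of finite rank, so it lies in $\cM$.

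Let $s\geq s_0$, let $A\subseteq X_n$ satisfy $|A|\leq e^{-s}N_n$, and put $\rho=(s-s_0)/L$. By \eqref{eq:growth}, $|A^\rho|\leq e^{-s_0}N_n$. Therefore $\|\chi_{A^\rho}b\|\leq2\eta=\lambda_\alpha t$. Applying Lemma \ref{lem:agmon} to each $b_n$, with $\varphi=\eps_b$, we obtain
\[
\kappa_p(s)\leq f((s-s_0)/L)\qquad(s\geq s_0).
\]
So $p\in\cI_\alpha$, and hence $pbp\in\cI_\alpha$. As $b\geq-\eta$, we have $\|a-pbp\|\leq\eta+t\leq2t$. Since $t$ was arbitrary, $a\in\cI_\alpha$.
\end{proof}

\begin{remark}\label{rem:hyper}
Let $H=\C$ and give $X_n$ its uniform probability measure $\mu$. Then $\kappa_a$ has type $\exp$ if and only if, for some $p>2$, the maps $a_n,a_n^*\colon L_2(\mu)\to L_p(\mu)$ are uniformly bounded. One direction is H\"older's inequality. For the other, suppose that $\|\chi_A\xi\|_2\leq C\mu(A)^c$ for all $A$, where $0<c<1/2$. Taking $A=\{|\xi|>t\}$ gives $\mu(A)^{1/2-c}\leq C/t$. This bounds $\|\xi\|_p$ for $p<2/(1-2c)$.
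\end{remark}

The next lemma sharpens the trace estimate in \cite[Section 7]{Bra}. It does not require $X$ to be an expander.

\begin{lemma}\label{lem:count}
Let $\beta\in\Lambda\setminus\{0\}$, $m\in\N$ and $c>0$. Let $a\in\QL_\beta(X;\C^m)\cap\cM$ be positive, and suppose that
\[
\lim_n\max_{x\in X_n}\|\chi_{B(x,c\log N_n)}a_n\|=0.
\]
Then the sequence $(\rank\chi_{[1,\infty)}(a_n))_n$ belongs to $R_\beta$.
\end{lemma}

\begin{proof}
Choose a self-adjoint $b\in\cM$ such that $\|a-b\|\leq\lambda_\beta/4$ and $\eps_b$ has type $\beta$. Put $p=\chi_{[1/2,\infty)}(b)$. By the min-max principle, $\rank\chi_{[1,\infty)}(a_n)\leq\rank p_n$. For large $n$, Lemma \ref{lem:agmon} applies with $t=1/2$, $A=\{x\}$ and $\rho=c\log N_n$, for every $x\in X_n$. Hence
\[
\rank p_n\leq m\sum_{x\in X_n}\|\chi_{\{x\}}p_n\|^2\leq mN_nf(c\log N_n)^2.\qedhere
\]
\end{proof}

\subsection{The $K$-theory of $\cI_\alpha$}
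We need the following consequence of concentration of measure.

\begin{lemma}[{\cite[Proposition 6.3]{LZZ}, as stated in \cite[Lemma A.1]{Bra}}]\label{lem:frame}
There is $C>0$ such that, for all $1\leq k\leq N$, some projection $p$ of rank $k$ on $\C^N$ satisfies
\[
\|\chi_Ap\|^2\leq C\left(\frac kN+\frac{|A|}N\log\frac{eN}{|A|}\right)
\]
for all nonempty $A\subseteq\{1,\dots,N\}$.
\end{lemma}

\begin{proposition}\label{prop:KI}
For each $\alpha\in\Lambda$, we have $K_1(\cI_\alpha)=0$, and the ranks of the blocks define an injective homomorphism $K_0(\cI_\alpha)\to\Z^\N$. Its image is $R_\alpha$ if $H=\C$, and $\Z^\N$ if $H=\ell_2$.
\end{proposition}

\begin{proof}
Given $a_1,\dots,a_k\in\cI_\alpha$ and $\eta>0$, put $h=\sum_i(a_i^*a_i+a_ia_i^*)$ and $p=\chi_{[\eta^2,\infty)}(h)$. Then $p\in\cM$ and $p\leq\eta^{-2}h$, so $p\in\cI_\alpha$. Also, $\|a_i-pa_ip\|\leq2\eta$. Thus finite subsets of $\cI_\alpha$ are approximately contained in corners $p\cM p\subseteq\cI_\alpha$, and every class in $K_*(\cI_\alpha)$ comes from such a corner.

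The corner is isomorphic to $\prod_n\mathrm M_{r_n}$, where $r_n=\rank p_n$. Its $K_1$ vanishes, and the ranks identify its $K_0$ with the group of sequences bounded by a multiple of $(r_n)_n$. This proves everything except the description of the image.

Let $H=\C$ and let $p\in\cI_\alpha$ be a projection. Choose $b\in\cM$ such that $\|p-b\|\leq1/2$ and $\kappa_b$ has type $\alpha$. Then
\[
\rank p_n\leq4\sum_{x\in X_n}\|b\delta_x\|^2\leq4N_n\kappa_b(\log N_n)^2.
\]
So the image lies in $R_\alpha$. Conversely, let $k\in R_\alpha$ satisfy $0\leq k_n\leq N_n$. Such sequences generate $R_\alpha$. Choose $p_n$ of rank $k_n$ by Lemma \ref{lem:frame}. A nonempty $A\subseteq X_n$ with $|A|\leq e^{-s}N_n$ exists only if $\log N_n\geq s$. Therefore
\[
\kappa_p(s)^2\leq C\sup\{k_n/N_n\mid\log N_n\geq s\}+C(1+s)e^{-s},
\]
and $\kappa_p$ has type $\alpha$.

Let $H=\ell_2$. Let $P_n$ be the projection of $\ell_2(X_n)$ onto the constants, and let $e_n$ be any finite rank projection on $H$. The \emph{Kazhdan projection} $p=(P_n\otimes e_n)_n$ satisfies $\kappa_p(s)\leq e^{-s/2}$, and its ranks are arbitrary.
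\end{proof}

The same corner argument shows that $K_1(\cM)=0$ and that $K_0(\cM)$ embeds in $\Z^\N$. Since $K_0(\cK_0)$ is the group of finitely supported sequences, we get
\begin{equation}\label{eq:KM}
K_1(\cM/\cK_0)=0\quad\text{and}\quad K_0(\cM/\cK_0)\subseteq\overline{\Z^\N}.
\end{equation}
As $\QL_\alpha(X;H)/\cK\subseteq\cM/\cK_0$, this defines homomorphisms
\[
\rk\colon K_0(\QL_\alpha(X;H))\to\overline{\Z^\N},
\]
which are compatible with the inclusions in the scale.

\section{The quasi-local algebra of a thin expander}\label{sec:structure}

In this section $X$ is regular of large girth, and we prove Theorem \ref{thmA}.

\subsection{Subspaces with property A}

\begin{lemma}\label{lem:A}
Let $Y=\bigsqcup_nY_n$ with $Y_n\subseteq X_n$. Then $Y$ has property A in each of the following cases:
\begin{enumerate}
\item each $Y_n$ is contained in a ball of radius $g_n/4$;
\item $X$ is thin and $|Y_n|/N_n\to0$.
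\end{enumerate}
\end{lemma}

\begin{proof}
Fix $R,m\in\N$, and let $\Gamma_n$ be the graph induced on $(Y_n)^R$. We claim that, for large $n$, there are $m+1$ spanning forests of $\Gamma_n$ such that every edge lies in at least $m$ of them.

In case (1), $\Gamma_n$ is itself a forest for large $n$. In case (2), $|\Gamma_n|/N_n\to0$ by \eqref{eq:growth}. Let $S\subseteq\Gamma_n$ be nonempty and let $e(S)$ be the number of edges it spans. If $|S|<g_n$, then $e(S)\leq|S|-1$. Otherwise, for large $n$, we have $|S|\geq2m+2$, and thinness gives
\[
me(S)\leq(m+\tfrac12)|S|\leq(m+1)(|S|-1).
\]
By the theorem of Nash-Williams \cite{NW}, the edges of a multigraph split into $k$ forests if every nonempty $S$ spans at most $k(|S|-1)$ of them. Apply this with $k=m+1$ to the multigraph in which each edge of $\Gamma_n$ is repeated $m$ times. The claim follows.

Choose one of the forests at random and give each of its components a root. Choose $i\in\Z/m\Z$ at random, and delete each edge whose endpoint farther from the root has depth congruent to $i$. The remaining components partition $\Gamma_n$ into sets of diameter at most $2m$. The endpoints of any edge of $\Gamma_n$ are separated with probability at most $2/m$.

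Fix an enumeration of $Y$. For $y\in Y_n$, let $\mu_y$ be the law of the first point of $Y$ in the piece containing $y$. If $y,y'\in Y_n$ and $d(y,y')\leq R$, then a geodesic between them lies in $\Gamma_n$. So $\|\mu_y-\mu_{y'}\|_1\leq4R/m$. Use this construction on the blocks of sufficiently large index, which are at distance more than $R$ from all other blocks. On the finitely many remaining points, let $\mu_y$ be one fixed point mass.
\end{proof}

\begin{proposition}\label{prop:ui}
If $X$ is thin, then $\cG_0\cap\cM\subseteq\cI_0$.
\end{proposition}

\begin{proof}
Suppose that $a\in\cG_0\cap\cM$ is not in $\cI_0$. Replacing $a$ by $a^*$ if necessary, we find $\eps>0$, an increasing sequence $(n_j)_j$, and sets $A_j\subseteq X_{n_j}$ with $|A_j|/N_{n_j}\to0$ and $\|\chi_{A_j}a\|\geq\eps$. By Lemma \ref{lem:A}, $\bigcup_jA_j$ has property A. This contradicts Lemma \ref{lem:ghostA}.
\end{proof}

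\subsection{The quotient by the ghosts}
By Petersen's theorem, each $X_n$ is a union of $d/2$ edge disjoint $2$-factors. Orienting their cycles makes $X_n$ a Schreier graph of the free group $F$ on $d/2$ generators. If $x\in X_n$ and $0<|g|<g_n$, then $gx\neq x$. Let $u_g$ be the permutation unitary on $\ell_2(X;H)$ given by $g\in F$. Put
\[
\cD=\ell_\infty(X,\cK(H))\quad\text{and}\quad\overline\cD=\cD/c_0(X,\cK(H)).
\]
Modulo $\cK$, every finite propagation element of $\Roe(X;H)$ is a finite sum $\sum_gf_gu_g$ with $f_g\in\cD$.

The next result is \cite[Theorem E]{LZZ}. We include a short proof, which uses Schur multipliers as theirs does.

\begin{proposition}\label{prop:quotient}
We have $\cstql(X;H)=\Roe(X;H)+\cG_0$.
\end{proposition}

\begin{proof}
The image of $\Roe(X;H)$ in $\cstql(X;H)/\cG_0$ is closed, so it suffices to prove that it is dense. By \cite{DH}, there are finitely supported functions $\phi_j\colon F\to\C$ which tend to $1$ pointwise, such that each kernel $(h,k)\mapsto\phi_j(hk^{-1})$ is a completely contractive Schur multiplier.

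Let $a\in\cstql(X;H)\cap\cM$, and let $E$ denote compression to the diagonal. The operators
\[
a^{(j)}=\sum_g\phi_j(g)E(au_g^*)u_g
\]
have finite propagation. We show that $\inf_j\ell(a-a^{(j)})=0$.

Suppose instead that $\ell(a-a^{(j)})>\eps>0$ for all $j$. Then there are balls $B_j=B(x_j,r_j)\subseteq X_{n_j}$ with
\[
\|\chi_{B_j}(a-a^{(j)})\chi_{B_j}\|>\eps.
\]
Once $r_j$ is chosen, $n_j$ can be taken as large as we like. So we may assume that $(n_j)_j$ increases and that $g_{n_j}>4(r_j+|g|)$ for all $g$ in the support of $\phi_j$. Then $h\mapsto hx_j$ identifies $B_j$ isometrically with a ball in $F$. Under this identification, $\chi_{B_j}a^{(j)}\chi_{B_j}$ is the Schur product of $\chi_{B_j}a\chi_{B_j}$ with $(\phi_j(hk^{-1}))_{h,k}$.

The set $Y=\bigcup_jB_j$ has property A by Lemma \ref{lem:A}. By Theorem \ref{thm:SZ}, $\chi_Ya\chi_Y$ is within $\eps/4$ of an operator $c$ of some finite propagation $R$. Hence
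\[
\|\chi_{B_j}(a-a^{(j)})\chi_{B_j}\|\leq\frac\eps2+\|c\|\sum_{|g|\leq R}|1-\phi_j(g)|.
\]
For large $j$ this is less than $\eps$, a contradiction.
\end{proof}

Since $\Roe(X;H)\subseteq\QL_\alpha(X;H)$, it follows that the inclusions induce isomorphisms
\begin{equation}\label{eq:quotients}
\Roe(X;H)/G\cong\QL_\alpha(X;H)/\cG_\alpha\qquad(\alpha\in\Lambda).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmA}]
We have $\cG_\alpha=(\cG_\alpha\cap\cM)+\cK$. By Proposition \ref{prop:ui} and Theorem \ref{thm:dictionary},
\[
\cG_\alpha\cap\cM=\QL_\alpha(X;H)\cap\cI_0=\cI_\alpha.
\]
The theorem now follows from \eqref{eq:quotients}.
\end{proof}

\section{Computation of the $K$-theory}\label{sec:K}

\subsection{The geometric part}
Let $X$ be an expander which is regular of large girth. The representation of $(\cD,F)$ from Section \ref{sec:structure} gives a surjection $\pi\colon\overline\cD\rtimes F\to\Roe(X;H)/\cK$ from the full crossed product.

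\begin{lemma}\label{lem:geometric}
The composition $\overline\cD\rtimes F\to\Roe(X;H)/\cK\to\Roe(X;H)/G$ is an isomorphism on $K$-theory. The groups $K_0$ and $K_1$ of $\Roe(X;H)/G$ are $\overline O$ and $\overline{Z_b}$ if $H=\C$, and $\overline{\Z^\N}$ and $\overline Z$ if $H=\ell_2$.
\end{lemma}

\begin{proof}
Let $b=\sum_gf_gu_g$ be a finite sum. Its reduced norm is the supremum over $r$ of the norms of the matrices
\[
\big(x\mapsto f_{hk^{-1}}(hx)\big)_{h\in F,\ |k|\leq r}
\]
over $\overline\cD$. Each of these has finitely many nonzero entries. Since $g_n\to\infty$, the norm of the $r$-th matrix is $\limsup_{x\to\infty}\|b\chi_{B(x,r)}\|$. So the reduced norm of $b$ is $\ell(b)$. Hence $\Roe(X;H)/G\cong\overline\cD\rtimes_rF$, and the composition in the statement is the regular representation. It is an isomorphism on $K$-theory because free groups are $K$-amenable \cite{Cun}. Here and in the next paragraph, the separable case of the quoted result implies the general case by continuity of $K$-theory.

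We have $K_1(\overline\cD)=0$. The group $K_0(\overline\cD)$ consists of the integer valued functions on $X$ modulo the finitely supported ones, where the functions are bounded if $H=\C$ and arbitrary if $H=\ell_2$. Let $s_1,\dots,s_{d/2}$ be the generators of $F$. By the Pimsner--Voiculescu sequence \cite{PV}, $K_0$ and $K_1$ of $\overline\cD\rtimes_rF$ are the cokernel and the kernel of
\[
\sum_i(1-s_i)\colon K_0(\overline\cD)^{d/2}\to K_0(\overline\cD).
\]
Up to sign, this is the boundary map from $1$-chains to $0$-chains of the graphs $X_n$. Its kernel is therefore $\overline{Z_b}$ or $\overline Z$.

The map $f\mapsto(\sum_{x\in X_n}f(x))_n$ sends the cokernel onto $\overline O$ or $\overline{\Z^\N}$. For $H=\ell_2$ it is injective, as each $X_n$ is connected. For $H=\C$, let $f$ be bounded with sum zero on $X_n$. For each $S\subseteq X_n$,
\[
\Big|\sum_{x\in S}f(x)\Big|\leq\|f\|_\infty\min(|S|,|X_n\setminus S|).
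\]
By expansion, the right side is at most a constant times the number of edges leaving $S$, and the constant does not depend on $n$. By the integral max-flow min-cut theorem, $f$ is the boundary of an integral $1$-chain bounded independently of $n$. So the map is injective in this case too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
By Theorem \ref{thmA}, there is an exact sequence
\[
0\to\cI_\alpha/\cK_0\to Q/\cK\to\Roe(X;H)/G\to0.
\]
By Lemma \ref{lem:geometric}, the quotient map has a right inverse on $K$-theory, induced by $\pi$. So
\[
K_*(Q/\cK)\cong K_*(\Roe(X;H)/G)\oplus K_*(\cI_\alpha/\cK_0).
\]
The splitting factors through $\Roe(X;H)/\cK$, so it is compatible with the inclusions in the scale. By Proposition \ref{prop:KI}, $K_1(\cI_\alpha/\cK_0)=0$, and $K_0(\cI_\alpha/\cK_0)$ is $\overline{R_\alpha}$ or $\overline{\Z^\N}$. Together with Lemma \ref{lem:geometric}, this gives the table.

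The index map $K_1(Q/\cK)\to K_0(\cK)=\Z$ factors through $K_1(\cM/\cK_0)$, so it vanishes by \eqref{eq:KM}. This gives the stated relation between $K_*(Q)$ and $K_*(Q/\cK)$. The same relation holds for $\Roe(X;H)$.

For $\alpha<\beta$, the inclusion of $\QL_\beta$ in $\QL_\alpha$ induces the identity on $\Z$, on $K_1$, and on the first summand of $K_0$. On the second summand, it induces the inclusion $\overline{R_\beta}\subsetneq\overline{R_\alpha}$ if $H=\C$, and the identity if $H=\ell_2$. This proves (1) and the first part of (2).

Finally, let $H=\ell_2$. The graph Laplacian has a spectral gap, so $(P_n\otimes1)_n$ is a norm limit of polynomials in it. Hence all Kazhdan projections $(P_n\otimes e_n)_n$ lie in $\Roe(X;\ell_2)$. They generate the second summand of $K_0$, and the remaining classes come from $\pi$. This proves the surjectivity in (2).
\end{proof}

\subsection{Expanders of logarithmic girth}

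\begin{proof}[Proof of Theorem \ref{thmC}]
The first statement is Theorem \ref{thm:dictionary}. For the second, let $H=\C$ and $\alpha<\beta$. By Proposition \ref{prop:KI}, there is a projection $p\in\cI_\alpha$ whose sequence of ranks is not in $R_\beta$. Suppose that $[p]\in K_0(\QL_\alpha(X))$ is the image of some $z\in K_0(\QL_\beta(X))$.

Since $p$ is a ghost, \eqref{eq:quotients} shows that $z$ vanishes in $K_0(\QL_\beta(X)/\cG_\beta)$. So $z$ comes from $K_0(\cG_\beta)$. That is, $z=[q]-[1_k]$ for a projection $q\in\mathrm M_m(\QL_\beta(X))$ with $q-1_k\in\mathrm M_m(\cG_\beta)$. The block diagonal part of $q$ is a projection modulo compact operators. Hence there is a block diagonal projection $q'$ with $q-q'$ compact, and
\[
\rk(z)=(\rank q'_n-kN_n)_n.
\]

Let $a=(q'-1_k)^2$, which is a positive ghost in $\QL_\beta(X;\C^m)$. Comparing the ranges of the two projections gives
\[
|\rank q'_n-kN_n|\leq\rank\chi_{[1,\infty)}(a_n).
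\]
In each $X_n$, choose a ball $B$ of radius $g_n/4$ which maximizes $\|\chi_Ba_n\|$. By Lemmas \ref{lem:A} and \ref{lem:ghostA}, these maxima tend to zero. As $g_n/4\geq c\log N_n$ for some $c>0$, Lemma \ref{lem:count} gives $\rk(z)\in\overline{R_\beta}$. But $\rk(z)=\rk([p])$, which contradicts the choice of $p$.
\end{proof}

\section{The rate of decay as an isomorphism invariant}\label{sec:iso}

In this section $H=\C$, and $X=\bigsqcup_nX_n$ and $Y=\bigsqcup_mY_m$ are expanders. We first show that an isomorphism matches infinitely many blocks of $X$ with blocks of $Y$.

\begin{lemma}\label{lem:blocks}
Let $\cstu(X)\subseteq A\subseteq\cstql(X)$ and $\cstu(Y)\subseteq B\subseteq\cstql(Y)$ be $\mathrm C^*$-algebras, and let $u$ be a unitary with $uAu^*=B$. There are increasing sequences $(n_j)_j$ and $(m_j)_j$, and unitaries $w_j\colon\ell_2(X_{n_j})\to\ell_2(Y_{m_j})$, such that
\[
\sum_j\|u\chi_{X_{n_j}}-w_j\|<\infty.
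\]
\end{lemma}

\begin{proof}
Put $e_n=u\chi_{X_n}u^*$ and $f_m=\chi_{Y_m}$. For $S\subseteq\N$, write $e_S=\sum_{n\in S}e_n$ and $f_S=\sum_{m\in S}f_m$.

By Section \ref{sec:prelim}, $e_S$ is central in $B$ modulo compact operators. By the Johnson--Parrott theorem \cite{JP}, an operator which commutes with $\ell_\infty(Y)$ modulo compact operators is a compact perturbation of a diagonal one. So $e_S-\chi_W$ is compact for some $W\subseteq Y$. As $\chi_W$ has compact commutator with the adjacency operator, only finitely many edges leave $W$. The blocks are connected, so $e_S-f_T$ is compact for some $T\subseteq\N$. The same statement holds with $e$ and $f$ exchanged.

The projections $e_n$ have finite rank and tend to zero strongly. We can therefore choose an increasing sequence $(n_j)_j$ and successive disjoint finite intervals $I_j\subseteq\N$ with
\[
\|e_{n_j}-f_{I_j}e_{n_j}f_{I_j}\|\leq2^{-j}.
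\]
Take $T$ as above for $S=\{n_j\mid j\in\N\}$. Compressing $e_S-f_T$ by $f_{I_j}$ shows that $\|e_{n_j}-f_{T\cap I_j}\|\to0$.

Discard finitely many $j$, pick $m_j\in T\cap I_j$, and let $T'=\{m_j\mid j\in\N\}$. Choose $S'$ such that $f_{T'}-e_{S'}$ is compact. Multiplying by $e_{n_j}$ gives $\|f_{m_j}-e_{n_j}e_{S'}\|\to0$. Since $e_{n_j}e_{S'}$ is either $0$ or $e_{n_j}$, we conclude that $\|f_{m_j}-e_{n_j}\|\to0$.

For large $j$, there are thus unitaries $z_j$ with $z_je_{n_j}z_j^*=f_{m_j}$ and $\|z_j-1\|\to0$. Put $w_j=z_ju\chi_{X_{n_j}}$ and pass to a subsequence.
\end{proof}

\begin{theorem}\label{thm:noniso}
Let $0<\alpha<\beta<\infty$. If $A$ and $B$ are $\mathrm C^*$-algebras with
\[
\QL_\alpha(X)\subseteq A\subseteq\cstql(X)\quad\text{and}\quad\cstu(Y)\subseteq B\subseteq\QL_\beta(Y),
\]
then $A$ and $B$ are not isomorphic.
\end{theorem}

\begin{proof}
In both algebras, the compact operators form the smallest nonzero closed ideal. So an isomorphism would be implemented by a unitary $u$. Let $n_j$, $m_j$ and $w_j$ be given by Lemma \ref{lem:blocks}, and put
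\[
V_j=|X_{n_j}|=|Y_{m_j}|\quad\text{and}\quad k_j=\lfloor V_j/(\log V_j)^{2\alpha}\rfloor.
\]
After discarding finitely many $j$, the proof of Proposition \ref{prop:KI} gives a projection $p\in\cI_\alpha$ which has rank $k_j$ on $X_{n_j}$ and vanishes on the other blocks. By Theorem \ref{thm:dictionary}, $p\cM p\subseteq A$.

Let $q_j=w_jpw_j^*$. The operator $u\sum_j\chi_{X_{n_j}}$ is a compact perturbation of $\sum_jw_j$. Hence $B$ contains $\sum_jq_jc_jq_j$ for every bounded sequence $(c_j)_j$.

Let $L$ be as in \eqref{eq:growth} for $Y$, and put $\rho_j=(\log V_j)/(2L)$. We claim that
\begin{equation}\label{eq:claim}
\lim_j\max_{y\in Y_{m_j}}\|\chi_{B(y,\rho_j)}q_j\|=0.
\end{equation}
Suppose not. Then, for some $\eta>0$ and infinitely many $j$, there are $y_j\in Y_{m_j}$ and unit vectors $\xi_j$ in the range of $q_j$ with $\|\chi_{B(y_j,\rho_j)}\xi_j\|\geq\eta$. The ball $B(y_j,3\rho_j/2)$ has at most $V_j^{3/4}$ points, which is less than $k_j$ for large $j$. So the range of $q_j$ contains a unit vector $\zeta_j$ which vanishes on that ball. The operator $c=\sum_j\langle\,\cdot\,,\zeta_j\rangle\xi_j$, summed over these $j$, belongs to $B$. It satisfies $\eps_c(\rho_j/2)\geq\eta$ for all of them, so it is not quasi-local. This contradiction proves \eqref{eq:claim}.

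Now Lemma \ref{lem:count} applies to $\sum_jq_j\in\QL_\beta(Y)$. It gives $k_j=O(V_j/(\log V_j)^{2\beta})$, which is false because $\alpha<\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
By symmetry, assume that $\alpha<\beta$. Choose real numbers $\alpha'$ and $\beta'$ with $\alpha<\alpha'<\beta'<\beta$. Theorem \ref{thm:noniso}, applied to $\alpha'$ and $\beta'$, shows that $\QL_\alpha(X)\not\cong\QL_\beta(Y)$.

By Theorem \ref{thm:dictionary} and Proposition \ref{prop:KI}, every algebra $\QL_\gamma(X)$ contains a corner $\prod_n\mathrm M_{r_n}$ with $r_n\to\infty$, and hence a copy of $\prod_n\mathrm M_n$ (this is also \cite[Theorem D]{Bra}). That algebra does not embed into $\cstu(Y)$, by \cite[Theorem A]{Oza}.
\end{proof}

\appendix
\section{Random regular graphs are thin}

\begin{proposition}\label{prop:random}
Let $d\geq4$ be even. For each $n$, let $X_n$ be uniformly distributed among the $d$-regular graphs on $N_n$ labeled vertices with girth at least $n$. If $(N_n)_n$ grows sufficiently fast, then, almost surely, $\bigsqcup_nX_n$ is a thin expander after finitely many blocks are discarded.
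\end{proposition}

\begin{proof}
We use the configuration model on $N$ vertices, in which the $dN$ half-edges are paired uniformly at random. Fix $\theta\in(0,1]$ and a set $S$ of size $s\leq N/2$, and put $m=\lceil(1+\theta)s\rceil$. There are at most $2^{ds}(ds)^m$ ways to choose $m$ disjoint pairs among the half-edges at $S$. Since $m\leq ds/2\leq dN/4$, each choice occurs with probability at most $(2/(dN))^m$. So the probability that some set of size $s$ spans at least $m$ edges is at most
\[
\binom Ns2^{ds}\Big(\frac{2s}N\Big)^m\leq\Big(e\,2^{d+2}\Big(\frac sN\Big)^\theta\Big)^s.
\]
Choose $\delta=\delta(\theta)<1/2$ with $e\,2^{d+2}\delta^\theta\leq1/2$. By dominated convergence, the sum of these bounds over $1\leq s\leq\delta N$ tends to zero as $N\to\infty$.

With probability tending to one, a random $d$-regular graph has isoperimetric number at least a positive constant depending only on $d$ \cite{Bol88}. For fixed $g$, the probability that the configuration is simple and has girth at least $g$ tends to a positive limit \cite[Chapter 2]{BolBook}. Conditioned on this event, the graph is uniformly distributed.

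Consequently, if $N_n$ is large enough, the following holds with probability at least $1-2^{-n}$: the graph $X_n$ satisfies the isoperimetric bound, and it satisfies the thinness condition with $\delta(\theta)$ for $\theta=1,\frac12,\dots,\frac1n$. The Borel--Cantelli lemma finishes the proof.
\end{proof}

\end{document}
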